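\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\matc}{\mathcal{C}}
\newcommand{\mata}{\mathcal{A}}
\newcommand{\matb}{\mathcal{B}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eqdef}{\stackrel{\triangle}{=}}

\begin{document}

\title[Codes above the capacity of the pentagon]{Codes above the capacity of the pentagon\\ at every distance below one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that quinary symbols are disturbed by $\pm1 \bmod 5$ in at most a fraction $\delta$ of the positions, and that every disturbance must be detected. Dalai and Polyanskiy showed that rates above the capacity $\log\sqrt5$ of the pentagon are achievable for $\delta<\frac25$ and are not achievable for $\delta\ge1-\frac1{\sqrt5}\approx0.553$. We prove that they are achievable for every $\delta<\frac12$. For the Paley graph on $q$ vertices the same construction reaches $\frac58(1-\frac1q)$. It combines copies of Shannon's code that pair the coordinates along different directions of a hypercube, and discards a vanishing fraction of each copy.

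These codes also improve, for every crossover probability, the lower bound on the reliability of the five-input typewriter channel just above its zero-error capacity. At crossover probability $\frac12$ the new exponent is within $0.7\%$ of the most that the union-Bhattacharyya bound can give for any code.
\end{abstract}

\maketitle

\section{Introduction}

For two vertices of a graph $G$, let $d(v,v')$ be $0$ if they are equal, $1$ if they are adjacent, and $\infty$ otherwise. For words $x,x'\in V(G)^n$ put $d(x,x')=\sum_jd(x_j,x_j')$, and let $d_{\min}(\matc)$ be the least distance between distinct words of a code $\matc$. Following \cite{dp15}, we study
$$R^*(G,\delta)\eqdef\limsup_{n\to\infty}\frac1n\log\max\{|\matc|:\ \matc\subseteq V(G)^n,\ d_{\min}(\matc)>\delta n\}.$$
Logarithms are natural. The value $R^*(G,1)$ is the Shannon capacity of $G$ \cite{shannon}. The \emph{Plotkin point}
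$$\delta_P(G)\eqdef\sup\{\delta:\ R^*(G,\delta)>R^*(G,1)\}$$
measures how far the disturbance must be limited before anything is gained over zero-error communication. Two situations have been studied.
\begin{enumerate}
\item Suppose $G$ is vertex- and edge-transitive and its independence number $\alpha(G)$ equals its Lov\'asz $\theta$-function. Then $\delta_P(G)=1-\alpha(G)/|V(G)|$ \cite{cdp}. This includes the value $1-\frac1q$ for $q$-ary Hamming spaces and the value $\frac12$ for even cycles.
\item For the pentagon $C_5$, the capacity $\frac12\log5$ \cite{lovasz} is attained by Shannon's code $\{(v,2v):v\in\FF_5\}$ and by no code of length one. Here Dalai and Polyanskiy \cite{dp15} proved
\begin{equation}\label{eq:old}
\frac25\le\delta_P(C_5)\le1-\frac1{\sqrt5}.
\end{equation}
Their lower bound uses a union of cosets of a power of Shannon's code. Their upper bound is a linear programming bound. The gap was also left open in \cite{cdp}.
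\end{enumerate}

Our main result is
\begin{equation}\label{eq:main}
R^*(C_5,\delta)>\frac12\log5\qquad\text{for every }\delta<\frac12 .
\end{equation}
Thus the Plotkin point of the pentagon is at least that of binary codes and of even cycles. This removes about two thirds of the gap in \eqref{eq:old}. It does not close the gap, and the exact value remains unknown.

The proof works for every Paley graph $P_q$, where $q\equiv1\pmod4$ is a prime power. This graph has vertex set $\FF_q$, and two vertices are adjacent when they differ by a nonzero square, so that $P_5=C_5$. It is self-complementary and vertex-transitive, and hence $R^*(P_q,1)=\frac12\log q$ \cite{lovasz}. We prove
\begin{equation}\label{eq:paley}
\delta_P(P_q)\ge\delta_q\eqdef\frac58\Big(1-\frac1q\Big),
\end{equation}
whereas the coset construction gives $\frac12(1-\frac1q)$.

We also consider the typewriter channel on $\FF_5$, which adds $1$ to its input with probability $\epsilon\in(0,\frac12]$. Its reliability function $E(R)$ is infinite for $R<\frac12\log5$. Write
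$$E_+\eqdef\lim_{R\downarrow\frac12\log5}E(R),\qquad z\eqdef\sqrt{\epsilon(1-\epsilon)}.$$
In \cite[Theorem 3]{dp18} the coset construction was shown to give
\begin{equation}\label{eq:oldE}
E_+\ge\frac25\log\frac1{z(1+z)},
\end{equation}
which is already better than Gallager's multi-letter expurgated bound. Theorem~\ref{th:exp} improves \eqref{eq:oldE} for every $\epsilon$, by a factor tending to $\frac54$ as $\epsilon\to0$.

\section{Minimum Distance of Codes above Capacity}

\subsection{Unions of zero-error codes}
We start with a standard step, a two-level case of generalized concatenation \cite{bz}. For $0<\rho<1-\frac1m$ put
$$R_{GV}(m,\rho)\eqdef\log m-\rho\log(m-1)+\rho\log\rho+(1-\rho)\log(1-\rho).$$
The Gilbert--Varshamov bound gives, for every $k$, a code in $\{1,\dots,m\}^k$ with at least $e^{kR_{GV}(m,\rho)}$ words and Hamming distance greater than $\rho k$. We will use
\begin{equation}\label{eq:gv}
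R_{GV}(m,\rho)\ge(1-\rho)\log m-\log2 .
\end{equation}

\begin{proposition}\label{prop:union}
Let $\mata_1,\dots,\mata_m\subseteq V(G)^N$ be codes of infinite minimum distance, each with at least $S$ words. Suppose that $d(x,x')\ge D>0$ whenever $x\in\mata_a$, $x'\in\mata_b$ and $a\ne b$. Then, for $0<\delta<(1-\frac1m)\frac DN$,
$$R^*(G,\delta)\ge\frac1N\Big(\log S+R_{GV}\big(m,\tfrac{\delta N}D\big)\Big).$$
\end{proposition}

\begin{proof}
Let $\matb\subseteq\{1,\dots,m\}^k$ be a Gilbert--Varshamov code for $\rho=\delta N/D$, and set
\begin{equation}\label{eq:concat}
\matc=\bigcup_{(a_1,\dots,a_k)\in\matb}\mata_{a_1}\times\dots\times\mata_{a_k}\subseteq V(G)^{kN}.
\end{equation}
Distinct words in the same product are at infinite distance. Words in different products are at distance greater than $\rho kD=\delta kN$. In particular the products are disjoint, and $|\matc|\ge S^k|\matb|$.
\end{proof}

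The five cosets of Shannon's code have $N=2$, $S=5$ and $D=1$, and they give the lower bound in \eqref{eq:old}. To go further we need many optimal zero-error codes that are pairwise farther apart. Ours will not be cosets of a common code.

\subsection{Pairings of a hypercube}\label{sec:cube}
From now on $G=P_q$. Let $\chi$ be the quadratic character of $\FF_q$, with $\chi(0)=0$. Note that $\chi(-1)=1$. Fix $m\ge2$, put $N=2^m$, and index the coordinates by $u\in\{0,1\}^m$. Let $\sigma(u)=(-1)^{u_1+\dots+u_m}$.

It is convenient to multiply every coordinate with $\sigma(u)=-1$ by a fixed non-square. After this relabelling of $\FF_q^N$, the distance $d(x,x')$ is the Hamming weight of $e=x'-x$ if
\begin{equation}\label{eq:adm}
\chi(e_u)\in\{0,\sigma(u)\}\quad\text{for all }u,
\end{equation}
and is infinite otherwise. Write $1_a$ for the $a$-th unit vector of the hypercube. For $a=1,\dots,m$ define
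\begin{equation}\label{eq:Ca}
\matc_a\eqdef\big\{x\in\FF_q^N:\ x_{u+1_a}-x_u=u_1+\dots+u_{a-1}\ \text{ whenever }u_a=0\big\},
\end{equation}
where the bits $u_l$ are read as elements of $\FF_q$.

There is one free symbol on each edge in direction $a$, so $|\matc_a|=q^{N/2}$. The difference of two distinct words of $\matc_a$ takes the same nonzero value at both ends of some edge. The two ends have opposite signs $\sigma$, so \eqref{eq:adm} fails and $d_{\min}(\matc_a)=\infty$. In fact $\matc_a$ is a translate of a product of Shannon's codes. The offsets in \eqref{eq:Ca} are an additive form of the Jordan--Wigner sign rule, which also underlies Huang's signing of the hypercube \cite{huang}. They make every two-dimensional face carry a nonzero discrepancy, as we now compute.

Fix $a<b$. The directions $a$ and $b$ partition the coordinates into $N/4$ faces
$$\{u+i1_a+j1_b:\ i,j\in\{0,1\}\},\qquad u_a=u_b=0 .$$
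On one such face, denote the coordinates by the subscripts $ij$, and put $\alpha=\sum_{l<a}u_l$ and $\beta=\sum_{l<b}u_l$. Words $x\in\matc_a$ and $x'\in\matc_b$ satisfy
$$x_{10}-x_{00}=x_{11}-x_{01}=\alpha,\qquad x'_{01}-x'_{00}=\beta,\qquad x'_{11}-x'_{10}=\beta+1 .$$
Define their \emph{labels} on this face by
$$s\eqdef\beta-(x_{01}-x_{00}),\qquad t\eqdef(x'_{10}-x'_{00})-\alpha .$$
Thus $s$ depends only on $x$, and $t$ only on $x'$. For $e=x'-x$ we obtain
\begin{align}
e_{01}-e_{00}&=s,& e_{11}-e_{10}&=s+1,\label{eq:s}\\
e_{10}-e_{00}&=t,& e_{11}-e_{01}&=t+1.\label{eq:t}
\end{align}
Both $\matc_a$ and $\matc_b$ are Cartesian products over these faces. Hence the $N/4$ labels of a uniformly random word of either code are independent and uniform on $\FF_q$.

The key fact is that the weight on a face is bounded below by a function of $x$ alone plus a function of $x'$ alone. Put
$$f(s)\eqdef1\{\chi(s)\chi(s+1)=-1\},\qquad g(t)\eqdef1\{t\ne0\}+1\{t\ne-1\}.$$

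\begin{proposition}\label{prop:face}
If $d(x,x')<\infty$, then on each face the Hamming weight of $e$ is at least $f(s)+g(t)$. The averages of $f$ and $g$ over $\FF_q$ are
$$\bar f=\frac12\Big(1-\frac1q\Big),\qquad\bar g=2\Big(1-\frac1q\Big).$$
\end{proposition}

\begin{proof}
By \eqref{eq:t}, the weight of $e$ is at least $1\{t\neq0\}$ on the edge $\{00,10\}$ and at least $1\{t\ne-1\}$ on the edge $\{01,11\}$. It therefore suffices to show that, when $f(s)=1$, one of these two edges has weight $2$.

Let $\sigma$ be the sign of the corners $00$ and $11$. The corners $01$ and $10$ have sign $-\sigma$. We apply \eqref{eq:s} in the two possible cases.
\begin{itemize}
\item Suppose $\chi(s)=\sigma$ and $\chi(s+1)=-\sigma$. If $e_{00}=0$ then $\chi(e_{01})=\sigma$, and if $e_{10}=0$ then $\chi(e_{11})=-\sigma$. Both contradict \eqref{eq:adm}, so $e_{00}$ and $e_{10}$ are nonzero.
\item Suppose $\chi(s)=-\sigma$ and $\chi(s+1)=\sigma$. If $e_{01}=0$ then $\chi(e_{00})=-\sigma$, and if $e_{11}=0$ then $\chi(e_{10})=\sigma$. So $e_{01}$ and $e_{11}$ are nonzero.
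\end{itemize}

The value of $\bar g$ is clear. For $\bar f$, observe that
$$\sum_s\chi(s)\chi(s+1)=\sum_{s\ne0}\chi(1+s^{-1})=-1 .$$
The first sum has $q-2$ nonzero terms, so exactly $(q-1)/2$ of them equal $-1$.
\end{proof}

\subsection{Achievability}
A random word of $\matc_a$ is at average distance only $\frac N4\bar g$ from $\matc_b$, which is $\frac25N$ for the pentagon. So the full codes are no better than cosets. However, Proposition~\ref{prop:face} shows that in any pair this close, at least one word has an atypical sequence of labels. Atypical words are rare enough that we can delete them for all pairs of directions at once.

\begin{theorem}\label{th:main}
Let $m\ge2$ and $\delta_{q,m}\eqdef\delta_q-\sqrt{m/2^{m+1}}$. For $0<\delta<(1-\frac1m)\delta_{q,m}$,
\begin{equation}\label{eq:rate}
R^*(P_q,\delta)\ge\frac12\log q+2^{-m}\Big(R_{GV}\big(m,\tfrac{\delta}{\delta_{q,m}}\big)+\log(1-me^{-m})\Big).
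\end{equation}
In particular $R^*(P_q,\delta)>\frac12\log q$ for every $\delta<\delta_q$, which proves \eqref{eq:main} and \eqref{eq:paley}.
\end{theorem}

\begin{proof}
Put $\tau=\sqrt{mN/8}$. For every pair $a<b$, delete from $\matc_a$ and from $\matc_b$, respectively, the words whose labels satisfy
$$\sum_{\text{faces}}f(s)<\frac N4\bar f-\tau,\qquad\qquad\sum_{\text{faces}}g(t)<\frac N4\bar g-\tau .$$
The sums run over the faces in directions $a,b$. Let $\mata_a$ be what remains of $\matc_a$ after all pairs have been treated.

Since $f\in\{0,1\}$ and $g\in\{1,2\}$, Hoeffding's inequality \cite{hoeffding} shows that each condition removes a fraction at most $\exp(-2\tau^2/(N/4))=e^{-m}$ of the words. Each code is subject to $m-1$ conditions, so
$$|\mata_a|\ge(1-me^{-m})\,q^{N/2}.$$

Now let $x\in\mata_a$ and $x'\in\mata_b$ with $a<b$. Either $d(x,x')=\infty$, or we can sum Proposition~\ref{prop:face} over the faces to get
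$$d(x,x')\ge\frac N4(\bar f+\bar g)-2\tau=N\delta_{q,m}.$$
Proposition~\ref{prop:union} then gives \eqref{eq:rate}.

Finally, fix $0<\delta<\delta_q$. As $m\to\infty$, the ratio $\delta/\delta_{q,m}$ tends to a limit smaller than $1$. By \eqref{eq:gv}, the expression in parentheses in \eqref{eq:rate} tends to infinity, and so it is positive for some $m$.
\end{proof}

\begin{remark}
The offsets in \eqref{eq:Ca} are essential. Without them, $s+1$ and $t+1$ are replaced by $s$ and $t$ in \eqref{eq:s} and \eqref{eq:t}. One may then take $(e_{00},e_{11})=(-s,s)$ when $\chi(s)=\sigma$, and $(e_{01},e_{10})=(s,-s)$ otherwise, with the other entries zero. This defines a bijection $\matc_a\to\matc_b$ that moves a typical word by only about $\frac12(1-\frac1q)N$. Deleting a small fraction of the words would gain nothing.
\end{remark}

\subsection{Error exponents}
In this subsection $q=5$. Recall that $E(R)=\limsup_n-\frac1n\log P_e(\lceil e^{nR}\rceil,n)$, where $P_e(M,n)$ is the least average error probability of a code with $M$ words of length $n$. Under maximum-likelihood decoding, a code $\matc$ has average error probability at most
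\begin{equation}\label{eq:bhatt}
B(\matc)\eqdef\frac1{|\matc|}\sum_{\substack{x,x'\in\matc\\ x\ne x'}}z^{d(x,x')},\qquad z^\infty=0 .
\end{equation}
This is the union-Bhattacharyya bound; see \cite[Sec.~II-A]{dp18}.

\begin{theorem}\label{th:exp}
For all $p,r>0$,
\begin{equation}\label{eq:exp}
E_+\ge F(p,r)\eqdef\frac1{20}\log\frac{p^2r}{Z_0^2Z_1^2Z_2},
\end{equation}
where
$$Z_0=z+z^2p,\qquad Z_1=z^2+z^3r+(z^3+z^4)p,\qquad Z_2=2z^3p+(z^2+z^4)r .$$
For every $\epsilon\in(0,\frac12]$, some choice of $p,r$ gives a strictly better bound than \eqref{eq:oldE}.
\end{theorem}

\begin{proof}
We refine Proposition~\ref{prop:face} by counting all the differences on a face. Suppose first that $\sigma=1$, so that $e_{00},e_{11}\in\{0,\pm1\}$ and $e_{01},e_{10}\in\{0,\pm2\}$. The solutions $(v,w)$ of $w-v=c$ with $v\in\{0,\pm1\}$ and $w\in\{0,\pm2\}$ are
$$c=0:\ (0,0);\qquad c=1:\ (-1,0),\,(1,2);\qquad c=2:\ (0,2),\,(1,-2),$$
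and their negatives for $c=-1,-2$. By \eqref{eq:s}, this list applies to $(e_{00},e_{01})$ with $c=s$ and to $(e_{11},e_{10})$ with $c=-s-1$. Let $M_{st}$ be the sum of $z^{\text{weight}}$ over the solutions with $e_{10}-e_{00}=t$. With rows and columns in the order $0,\dots,4$, we find
\begin{equation}\label{eq:M}
M=\begin{pmatrix}
z&0&0&z^2&0\\
0&z^4&z^3&z^3&z^2\\
0&z^3&z^2+z^4&z^3&0\\
z^2&z^3&z^3&z^4&0\\
0&z^2&0&0&z
\end{pmatrix}.
\end{equation}
When $\sigma=-1$, the substitution $e_{ij}\mapsto-e_{1-i,j}$ reduces to the previous case, with $s$ replaced by $-1-s$ and $t$ unchanged.

Put $h=(1,p,r,p,1)^T$. Then $Mh=Z\eqdef(Z_0,Z_1,Z_2,Z_1,Z_0)^T$. The matrix $M$ is symmetric, and both $h$ and $Z$ are invariant under $s\mapsto-1-s$. So the following identity holds for any $a\ne b$, in either order, and any $x\in\matc_a$:
\begin{equation}\label{eq:tilt}
\sum_{x'\in\matc_b}z^{d(x,x')}\prod_{\text{faces}}h_{\ell(x')}=\prod_{\text{faces}}Z_{\ell(x)} .
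\end{equation}
Here $\ell(\cdot)$ is the label of a word on the face in question.

Let $\mata_a$ now consist of those words of $\matc_a$ for which, for every $b\ne a$, both $\sum_{\text{faces}}\log h_\ell$ and $\sum_{\text{faces}}\log Z_\ell$ are within $N^{2/3}$ of their means. By Hoeffding's inequality, $|\mata_a|\ge\frac12\,5^{N/2}$ when $m$ is large. For $x\in\mata_a$ and $b\ne a$, \eqref{eq:tilt} gives
$$\sum_{x'\in\mata_b}z^{d(x,x')}\le\exp\Big(\frac N{20}\sum_{s\in\FF_5}\log\frac{Z_s}{h_s}+2N^{2/3}\Big)=e^{-N(F-2N^{-1/3})}.$$
For $b=a$ the sum on the left equals $1$.

We may assume $F>0$. Fix $\rho\in(0,1)$, take $m$ large, and form the code \eqref{eq:concat} with a Gilbert--Varshamov outer code for this $\rho$. Its rate is at least $\frac12\log5+\frac1N(R_{GV}(m,\rho)-\log2)$, which exceeds $\frac12\log5$ by \eqref{eq:gv}. Summing over the at most $m^k$ outer words, we get
$$B(\matc)\le m^k\exp\big(-\rho kN(F-2N^{-1/3})\big).$$
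Since $E(R)$ is non-increasing, $E_+\ge\rho(F-2N^{-1/3})-\frac{\log m}N$. Letting $m\to\infty$ and then $\rho\to1$ proves \eqref{eq:exp}.

At $p=r=1$ we have $Z_0=z(1+z)$ and $Z_1=Z_2=Z_0^2$, so $F(1,1)$ is the right-hand side of \eqref{eq:oldE}. The improvement is strict because, for $z\le\frac12$,
\[\frac{\partial F}{\partial p}(1,1)=\frac{1-z-z^2}{10(1+z)^2}>0 .\qedhere\]
\end{proof}

The choice $p=r=1/z$ gives the closed form
$$E_+\ge\frac12\log\frac1z-\frac1{10}\log\big(2(1+z)(3+z)\big),$$
in which the distance $\frac12$ of Theorem~\ref{th:main} replaces the $\frac25$ of \eqref{eq:oldE}.

\subsection{On further improvements}
For the pentagon, our analysis of the family \eqref{eq:Ca} is sharp. The terms $z^2$ in \eqref{eq:M} occupy the positions of a permutation matrix. They therefore define a bijection $\matc_a\to\matc_b$ that moves every word by exactly $N/2$. So any two subcodes that keep more than half of the words are at distance at most $N/2$.

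For the error exponent there is little room left, whatever the code, as long as one relies on \eqref{eq:bhatt}. The next statement is the degree-one case of the linear programming method of \cite{dp15,dp18}; we include the short proof. Put $\varphi=\frac{\sqrt5-1}2$ and $\delta_0=1-\frac1{\sqrt5}$.

\begin{proposition}\label{prop:limit}
Let $R>\frac12\log5$. Every code $\matc\subseteq\FF_5^n$ of rate at least $R$ satisfies
$$-\frac1n\log B(\matc)\le\delta_0\log\frac\varphi z+o(1).$$
\end{proposition}

\begin{proof}
Let $\Gamma$ be the $5\times5$ matrix $\varphi^{d(v,v')}$, and let $J$ denote an all-ones matrix. The eigenvalues of $\Gamma$ are $\sqrt5$ (on constant vectors), $\frac{5-\sqrt5}2$ and $0$. Hence $J/\sqrt5\preceq\Gamma\preceq\sqrt5\,I$. For any $\delta>\delta_0$ it follows that
\begin{align*}
T&\eqdef\sum_{j=1}^n\Gamma^{\otimes(j-1)}\otimes I\otimes\Gamma^{\otimes(n-j)}-(1-\delta)n\,\Gamma^{\otimes n}\\
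&\succeq n(\delta-\delta_0)\,\Gamma^{\otimes n}\succeq n(\delta-\delta_0)5^{-n/2}J .
\end{align*}
The entry of $T$ at a pair of words at finite distance $w$ is $\varphi^w(\delta n-w)$, and all other entries vanish. Summing over $\matc\times\matc$ gives
$$(\delta-\delta_0)5^{-n/2}|\matc|\le\delta\Big(1+\frac1{|\matc|}\sum_{0<d(x,x')<\delta n}\varphi^{d(x,x')}\Big).$$
The left-hand side tends to infinity, so for large $n$ the normalized sum on the right is at least $1$. Since $z<\varphi$, we conclude that $B(\matc)\ge(z/\varphi)^{\delta n}$. Now let $\delta\downarrow\delta_0$.
\end{proof}

\section{Evaluation and discussion}

Table~\ref{tab} compares the bounds for the pentagon. The exponents of Theorem~\ref{th:exp} are evaluated at $(p,r)=(1.3,1.25)$ for $\epsilon=\frac12$ and at $(p,r)=(8,4)$ for $\epsilon=0.01$. In the first row, the last column is the converse in \eqref{eq:old}. In the other two rows it is the value from Proposition~\ref{prop:limit}, which bounds what \eqref{eq:bhatt} can prove and is not claimed as a bound on $E_+$ itself.

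\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
&cosets \cite{dp15,dp18}&this paper&limit\\\hline
$\delta_P(C_5)$&$0.4$&$0.5$&$0.5528$\\
$E_+$ at $\epsilon=1/2$&$0.1151$&$0.1164$&$0.1172$\\
$E_+$ at $\epsilon=0.01$&$0.885$&$0.973$&$1.010$
\end{tabular}
\medskip
\caption{Bounds for the pentagon just above capacity (exponents in nats).}
\label{tab}
\end{table}

Theorem~\ref{th:main} concerns the location of the threshold and gives only a small excess rate. At distance $\delta_q-\gamma$ one takes $m$ of order $1/\gamma$, and the gain in \eqref{eq:rate} is then $2^{-O(1/\gamma)}$. It would be interesting to obtain a gain polynomial in $\gamma$.

The main open question is whether $\delta_P(C_5)=\frac12$. The value $\frac12$ is the normalized covering radius of a product of Shannon's codes. That alone is no obstruction, since the covering radius is $\frac12$ for every Paley graph while $\delta_q>\frac12$ for $q>5$. In the other direction, a converse at $\frac12$ would need more than the bounded-degree assignments shown in \cite{dp15} to stop at $1-\frac1{\sqrt5}$.

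\end{document}
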